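\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\bb}{\mathbf b}
\newcommand{\jj}{\mathbf j}
\newcommand{\kr}{\kappa_{\rm r}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf The upper critical field of a generalized Ginzburg-Landau model for all conductivity ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a superconductor surrounded by a normal material when the Ginzburg-Landau parameter $\kappa$ is large. For every conductivity ratio $m>1$ and every smooth simply connected sample, we obtain three terms in the expansion of the upper critical field. The coefficient of the curvature changes sign exactly once, at a value $m_c>1$: superconductivity nucleates at the points of maximal curvature if $m>m_c$, and at those of minimal curvature if $1<m<m_c$. A conjectured expansion of Kachmar therefore holds precisely when $m\geq m_c$. For $m\leq1$, the critical field lies exponentially close to $\kappa$, and we give an equivalent of the difference. For all $m>0$, the transition is sharp and the local and global critical fields coincide.
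\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The generalized Ginzburg-Landau model}

Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. It represents the cross section of a superconductor, and $\Omega^c$ is filled with a normal material. Given $a,m>0$, put
$$(w,\rho)=(1,1)\ \text{ in }\Omega,\qquad (w,\rho)=(1/m,-a)\ \text{ in }\Omega^c .$$
Following \cite{CDG,Gi,K}, the proximity effect is described by the energy
\begin{equation}\label{G}
\mathcal G(\psi,A)=\int_{\R^2}\Big\{w|\nabla_{\kappa HA}\psi|^2-\kappa^2\rho|\psi|^2+\frac{\kappa^2}2\mathbf 1_\Omega|\psi|^4+(\kappa H)^2|\curl A-1|^2\Big\}dx .
\end{equation}
Here $\nabla_A=\nabla-iA$ and $H>0$ is the applied field. We write $\mathcal H^1_A=\{u\in L^2(\R^2);\ \nabla_Au\in L^2\}$. Critical points of $\mathcal G$ are understood in the weak sense, with $A\in H^1_{\rm loc}$, $\curl A-1\in L^2$ and $\psi\in\mathcal H^1_{\kappa HA}$.

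The normal state is $(0,\F)$, where $\F(x)=\frac12(-x_2,x_1)$. Its stability is governed by
$$\mathcal Q[\kappa,H](u)=\int_{\R^2}\big(w|\nabla_{\kappa H\F}u|^2-\kappa^2\rho|u|^2\big)dx,\qquad
\mu^{(1)}(\kappa,H)=\inf_{\|u\|_2=1}\mathcal Q[\kappa,H](u),$$
and the upper critical field is
$$H_{C_3}(a,m;\kappa)=\inf\{H>0;\ \mu^{(1)}(\kappa,H)\geq0\}.$$

Kachmar \cite{K} proved that $H_{C_3}\sim\kappa/\alpha(a,m)$ as $\kappa\to+\infty$, with $\alpha=1$ if $m\leq1$ and $\alpha<1$ if $m>1$. See Giorgi-Jadallah \cite{GJ} for a flat interface. For $m$ larger than a non-explicit $m_0(a)$, he obtained \cite[Theorem~1.3]{K}
\begin{equation}\label{Kach}
H_{C_3}=\frac\kappa\alpha+\frac{\cC_1(a,m)}{\alpha^{3/2}}(\kr)_{\max}+\cO(\kappa^{-1/3}),
\end{equation}
where $\kr$ is the curvature of $\dO$ and $\cC_1>0$. He conjectured that $\cC_1(a,\cdot)$ can be extended so that \eqref{Kach} holds for all $m>1$.

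Fournais-Kachmar \cite{FK} considered a bounded normal region. They proved that, for $m>1$, non-trivial critical points exist exactly when $\mu^{(1)}<0$, and that, for large $m$, the transition takes place at a single field. They left the case $m\leq1$ open \cite[Remark~1.4]{FK}. To our knowledge, these are the best results available for this model.

\subsection{Statement of the results}

The constants $\alpha(a,m)$, $\cC_1(a,m)$ and $\cC_2(a,m)>0$ are defined for all $m>1$ in \eqref{alpha} and \eqref{C12}. The first two agree with those of \cite{K}. Denoting the arc length by $s$, we put
$$K_0=\max_\dO\,(\cC_1\kr),\qquad K_2=\min\{-\cC_1\kr''(s);\ \cC_1\kr(s)=K_0\}\geq0 .$$

\begin{thm}\label{T1}
Let $a>0$ and $m>1$. As $\kappa\to+\infty$,
\begin{equation}\label{main}
H_{C_3}(a,m;\kappa)=\frac\kappa\alpha+\frac{K_0}{\alpha^{3/2}}-\frac1{\alpha^{5/4}}\sqrt{\frac{\cC_2K_2}2}\;\kappa^{-1/2}+o(\kappa^{-1/2}).
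\end{equation}
If $\cC_1\kr$ is constant, the remainder is $\cO(\kappa^{-1})$.
\end{thm}

No hypothesis is made on the extrema of the curvature. The theorem shows that the best possible remainder in a two-term expansion is $\cO(\kappa^{-1/2})$. The next result decides which extremum is selected.

\begin{thm}\label{T2}
Given $a>0$, there is a unique $m_c(a)>1$ with $\cC_1(a,m_c)=0$. It satisfies $m_c(a)>1+a/4$, and
$$\cC_1(a,m)<0\ \text{ if }1<m<m_c(a),\qquad \cC_1(a,m)>0\ \text{ if }m>m_c(a).$$
\end{thm}

\begin{rem}\rm
Thus \eqref{Kach} holds for every $m\geq m_c(a)$. For $1<m<m_c(a)$ we have $K_0=\cC_1\,(\kr)_{\min}$, and no choice of the constant makes \eqref{Kach} true for all domains: the disc determines the constant, and then every other domain violates the formula. The conjecture of \cite{K} is therefore false in this range. Proposition~\ref{P-curv} also shows that the ground states concentrate where $\cC_1\kr$ is maximal.
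\end{rem}

We turn to $m\leq1$. Let $\phi$ solve $\Delta\phi=1$ in $\Omega$ with $\phi=0$ on $\dO$. Its outward normal derivative $\omega$ is positive, by Hopf's lemma. Define on $\dO$
$$W=\frac{2(1-m)}{1+m}\,\omega\quad\text{if }m<1,\qquad W=\frac{1+a}{2\omega}\quad\text{if }m=1,$$
and, with $h$ running over the non-zero elements of the Hardy space of $\Omega$,
$$\Lambda(B)=\inf_h\frac{\int_\dO W|h|^2ds}{\int_\Omega e^{-2B\phi}|h|^2dx}.$$

\begin{thm}\label{T3}
Let $a>0$. As $\kappa\to+\infty$,
$$\kappa-H_{C_3}(a,m;\kappa)\sim\begin{cases}\kappa\,\Lambda(\kappa^2)&\text{if }m<1,\\ \kappa^{-1}\Lambda(\kappa^2)&\text{if }m=1.\end{cases}$$
Moreover, $B^{-1}\log\Lambda(B)\to2\min\phi<0$ as $B\to+\infty$. If $\phi$ attains its minimum at a single point $x_0$, and this minimum is non-degenerate, then
\begin{equation}\label{Szego}
\Lambda(B)\sim\frac B\pi\sqrt{\det{\rm Hess}\,\phi(x_0)}\;\exp\Big(\int_\dO\mathsf P\log\frac W{\mathsf P}\,ds\Big)\,e^{2B\phi(x_0)},
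\end{equation}
where $\mathsf P$ is the Poisson kernel of $\Omega$ at $x_0$.
\end{thm}

For a disc of radius $R$, the equivalent of $\kappa-H_{C_3}$ is $\frac{1-m}{1+m}R^2\kappa^3e^{-R^2\kappa^2/2}$ if $m<1$, and $(1+a)\kappa e^{-R^2\kappa^2/2}$ if $m=1$.

Our last result shows that these formulas describe the non-linear problem as well.

\begin{thm}\label{T4}
Given $a,m>0$, there is $\kappa_0$ such that, for $\kappa\geq\kappa_0$ and $H>0$, the following statements are equivalent.
\begin{enumerate}
\item $H<H_{C_3}(a,m;\kappa)$.
\item $\mu^{(1)}(\kappa,H)<0$.
\item $\mathcal G$ has a minimizer with $\psi\not\equiv0$.
\item $\mathcal G$ has a critical point with $\psi\not\equiv0$.
\end{enumerate}
\end{thm}

The bounded setting of \cite{FK} is discussed in Remark~\ref{R-bdd}.

\subsection{Comparison with the Neumann, de\,Gennes and Dirichlet models}

For the Neumann problem, the curvature term was established by Helffer-Morame \cite{HM} and Helffer-Pan \cite{HP}. The next term, for a non-degenerate maximum, is due to Fournais-Helffer \cite{FH1}. The reduction to a Schr\"odinger operator on the boundary in Section~\ref{S4} follows their approach. For the de\,Gennes (Robin) condition, a change of sign of the curvature coefficient was found by Fahs, Le~Treust, Raymond and V\~u~Ngoc \cite{FLRV}. Theorem~\ref{T2} is its counterpart for the transmission problem.

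The function $\phi$, the Cauchy-Riemann operator and weighted Hardy norms come from the work of Helffer-Persson Sundqvist \cite{HS} and Barbaroux, Le~Treust, Raymond and Stockmeyer \cite{BLRS} on the Dirichlet problem, where the weight is $2\omega$. Our lower bound uses a duality argument.

The scheme of the proof of Theorem~\ref{T4}, namely strong diamagnetism together with an estimate of the induced field, is that of \cite{FH2,FH3,FK}. We add two ingredients. The isoperimetric inequality gives the monotonicity without treating the disc separately. A local gauge argument controls the induced field without any concentration near the boundary.

\subsection{Organization of the paper}

Section~\ref{S2} reduces the linear problem to a function $\lambda(B)$ of one variable. Section~\ref{S3} treats the flat interface and proves Theorem~\ref{T2}. The asymptotics of $\lambda$ are obtained in Section~\ref{S4} for $m>1$ and in Section~\ref{S5} for $m\leq1$. In Section~\ref{S6} we show that $\lambda$ is eventually increasing and deduce Theorems~\ref{T1} and~\ref{T3}. Section~\ref{S7} completes the proof of Theorem~\ref{T4}.

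Constants may depend on $a$, $m$ and $\Omega$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$, and $\|\cdot\|$ when the set is clear.

\section{Auxiliary material}\label{S2}

\subsection{The de\,Gennes operator}

Let $\lambda^N(\xi)$ be the lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$. We use the following facts \cite[Section~3.2]{FH3}:
\begin{equation}\label{dG}
\lambda^N(\xi)\geq1\ \text{ for }\xi\leq0,\qquad\lim_{\xi\to+\infty}\lambda^N(\xi)=1,\qquad\Theta_0:=\inf\lambda^N>\tfrac12 .
\end{equation}

\subsection{A weighted eigenvalue}

For $u\in\mathcal H^1_{B\F}$, put
$$E_B(u)=\int w|\nabla_{B\F}u|^2,\qquad N(u)=\int\rho|u|^2,\qquad\lambda(B)=\inf_{N(u)=1}E_B(u).$$
Since $\mathcal Q[\kappa,H]=E_{\kappa H}-\kappa^2N$,
\begin{equation}\label{equiv}
\mu^{(1)}(\kappa,H)<0\iff\lambda(\kappa H)<\kappa^2 .
\end{equation}
The form $E_B-\lambda(B)N$ is non-negative. If $\Pi_1,\Pi_2$ are the components of $\nabla_{B\F}$ and $D=\Pi_1+i\Pi_2$, then
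\begin{equation}\label{Landau}
\|\nabla_{B\F}u\|_{\R^2}^2=\|Du\|_{\R^2}^2+B\|u\|_{\R^2}^2 .
\end{equation}
Hence $B\|u\|^2\leq CE_B(u)$ and $\lambda(B)\geq B/C$. A Gaussian cut off inside $\Omega$ gives $\lambda(B)\leq C(1+B)$.

\begin{lem}\label{L-gs}
For $B\geq1$, the infimum $\lambda(B)$ is attained. Every minimizer $u$ (called a ground state) satisfies $\|(1+|x|)u\|\leq C$, and $\lambda$ is continuous on $[1,+\infty[$. If $m>1$ and $\lambda(B)\leq\alpha'B$ for a fixed $\alpha'<1$, there is $c>0$ such that
\begin{equation}\label{Agmon}
\int e^{2c\sqrt B\,\dist(x,\dO)}\big(|u|^2+B^{-1}|\nabla_{B\F}u|^2\big)dx\leq C .
\end{equation}
\end{lem}

\begin{proof}
A minimizing sequence is bounded in $\mathcal H^1_{B\F}$. A subsequence converges weakly, and strongly in $L^2(\Omega)$. Its limit satisfies $N(u)\geq1$ and $E_B(u)\leq\lambda(B)$, so it is a minimizer, and $\|u\|\leq C$. For a bounded real Lipschitz function $\chi$, the Euler-Lagrange equation gives
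\begin{equation}\label{IMS}
E_B(\chi u)-\lambda(B)N(\chi u)=\int w|\nabla\chi|^2|u|^2 .
\end{equation}
With $\chi=\min(\dist(x,\Omega),k)$ we get $a\lambda(B)\|\chi u\|^2\leq C$. Letting $k\to\infty$ gives the bound on $|x|u$. Using $u$ as a trial state for $B'$ then yields $\sqrt{\lambda(B')}\leq\sqrt{\lambda(B)}+C|B-B'|$, whence the continuity.

Now take $\chi=\min(e^{c\sqrt B\dist(x,\dO)}-1,k)$, which vanishes on $\dO$. By \eqref{Landau} applied to $\mathbf 1_\Omega\chi u$, the left side of \eqref{IMS} is at least $(B-\lambda)\|\chi u\|^2_\Omega+a\lambda\|\chi u\|^2_{\Omega^c}$. The right side is at most $c^2B\|(1+\chi)u\|^2$. For small $c$ this gives $\|\chi u\|\leq C$, and then $E_B(\chi u)\leq CB$. Let $k\to\infty$.
\end{proof}

\subsection{Boundary coordinates}

Parametrize $\dO$ counterclockwise by $s$, and let $t$ be the signed distance to $\dO$, positive in $\Omega$. For small $t_0$, the pair $(s,t)$ gives coordinates on $\{|t|\leq t_0\}$, with Jacobian $J=1-t\kr(s)$. The $1$-form
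\begin{equation}\label{gauge}
\big(c_0-t+\tfrac12\kr t^2\big)ds,\qquad c_0=|\Omega|/|\dO|,
\end{equation}
has the same differential as $\F\cdot dx$ and the same integral over $\dO$. It therefore equals $(\F-\nabla\varphi)\cdot dx$ on $\{|t|\leq t_0\}$ for some $\varphi\in C_0^\infty(\R^2)$. We fix a smooth cut-off $\chi_0(t)$ supported in $]-t_0,t_0[$ and equal to $1$ near $0$.

\section{Analysis of the interface operator}\label{S3}

In this section $m>1$. On the line, $(w,\rho)$ stands for $(1,1)$ if $t>0$ and for $(1/m,-a)$ if $t<0$. For $u\in H^1(\R)$ with $tu\in L^2$, put
$$e_\xi(u)=\int_\R w\big(|u'|^2+(t-\xi)^2|u|^2\big)dt,\qquad n(u)=\int_\R\rho|u|^2dt,$$
and note that $\|u\|^2\leq m\,e_\xi(u)$. Define
\begin{equation}\label{alpha}
\beta(\xi)=\inf_{n(u)=1}e_\xi(u),\qquad\alpha=\alpha(a,m)=\inf_\xi\beta(\xi),\qquad b=ma\alpha .
\end{equation}

\subsection{Preliminaries}

The function $\beta$ is continuous, the infimum defining it is attained, and $\beta\geq\lambda^N$. For $u=e^{-(t-\xi)^2/2}$,
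$$e_\xi(u)-n(u)=\int_{\R_-}\Big(1+a-2\big(1-\tfrac1m\big)(t-\xi)^2\Big)u^2dt,$$
which is negative for large $\xi$. By \eqref{dG}, it follows that $\frac12<\alpha<1$, that $\beta$ attains its minimum, and that all its minimum points are positive. The form $Q_\xi=e_\xi-\alpha n$ is non-negative, and it has a zero mode at these points. So $\alpha$ is the number defined in \cite[Theorem~3.7]{K}.

It is clear from \eqref{alpha} that $\alpha$ is non-increasing in $m$ and that $m\alpha$ is non-decreasing in $m$. In particular, $\alpha$ is continuous in $m$.

For $c\geq-1$, let $\Phi_c$ be a solution of $\Phi''=(x^2+c)\Phi$ that decays at $+\infty$. It is a parabolic cylinder function, with Gaussian decay at $+\infty$. It has no zero, because the Dirichlet eigenvalues of the harmonic oscillator on a half-line exceed $1$. Put
$$q(\xi;c)=-\Phi_c'(\xi)/\Phi_c(\xi),\qquad y(\xi;c)=\partial_\xi q(\xi;c)=q^2-\xi^2-c .$$

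\begin{lem}\label{L-y}
For $\xi\geq0$ and $c>0$, the function $y$ is strictly increasing in $\xi$ and strictly decreasing in $c$. Moreover, $q>0$ and
$$\xi/q<y<1,\qquad y\leq\xi c^{-1/2}+(2c)^{-1}.$$
\end{lem}

\begin{proof}
Since $(y\Phi_c^2)'=-2\xi\Phi_c^2$, we have
\begin{equation}\label{yint}
y(\xi;c)=2\int_\xi^\infty x\exp\Big(-2\int_\xi^xq(x';c)\,dx'\Big)dx>0 .
\end{equation}
The number $q(\xi;c)$ is the minimum of $\int_\xi^\infty(u'^2+(x^2+c)u^2)\,dx$ under the condition $u(\xi)=1$. So it is strictly increasing in $c\geq-1$, and it is positive for $c>0$. By \eqref{yint}, $y$ is strictly decreasing in $c$. For $c=-1$ we have $q=\xi$ and $y=1$. Hence $y<1$ for $c>0$.

Next, $y'=2(qy-\xi)$ and $(y'\Phi_c^2)'=2(y^2-1)\Phi_c^2<0$. As $y'\Phi_c^2\to0$ at $+\infty$, we get $y'>0$, that is, $y>\xi/q$. The last bound follows from \eqref{yint} and $q^2=y+\xi^2+c\geq c$.
\end{proof}

\subsection{Uniqueness of the minimum}

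Define
$$f_\xi(t)=\frac{\Phi_{-\alpha}(t-\xi)}{\Phi_{-\alpha}(-\xi)}\quad(t\geq0),\qquad f_\xi(t)=\frac{\Phi_b(\xi-t)}{\Phi_b(\xi)}\quad(t\leq0).$$
Put $p(\xi)=f_\xi'(0_+)$ and $q(\xi)=f_\xi'(0_-)=q(\xi;b)$. These functions satisfy
\begin{equation}\label{Ric}
p'=p^2+\alpha-\xi^2,\qquad q'=q^2-b-\xi^2 .
\end{equation}
Write $u=u(0)f_\xi+r$, so that $r(0)=0$. Integration by parts gives
\begin{equation}\label{DtN}
Q_\xi(u)=\Gamma(\xi)|u(0)|^2+Q_\xi(r),\qquad\Gamma=\frac qm-p .
\end{equation}
Since $r(0)=0$, we have $n(r)\leq\|r\|^2_{\R_+}\leq e_\xi(r)$, and so $Q_\xi(r)\geq(1-\alpha)e_\xi(r)$. Therefore $\Gamma\geq0$, and the zeros of $\Gamma$ are the minimum points of $\beta$.

\begin{prop}\label{P-uniq}
For every $m>1$, the function $\Gamma$ has a unique zero $\xi_*$, and $\Gamma''(\xi_*)>0$.
\end{prop}

\begin{proof}
From \eqref{Ric} we obtain a variant of the Dauge-Helffer type formula of \cite[Proposition~3.4]{K}:
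$$\Gamma'=R+\frac{2q}m\Gamma-\Gamma^2,\qquad R(\xi)=\Big(1-\frac1m\Big)\Big(\frac{q(\xi)^2}m+\xi^2\Big)-(1+a)\alpha .$$
At a zero of $\Gamma$ we have $\xi>0$ and $\Gamma'=0$. Hence $R=0$ and $\Gamma''=R'$ there. By Lemma~\ref{L-y}, $R'>0$ on $]0,+\infty[$.
\end{proof}

As the simple positive root of $R$, the point $\xi_*$ depends continuously on $m$. In the rest of this section, $p$, $q$ and $y=q'$ are evaluated at $\xi_*$, so that
\begin{equation}\label{crit}
q=mp,\qquad y=mp' .
\end{equation}
We put $f=f_{\xi_*}$, $n_0=n(f)>0$, and
\begin{equation}\label{C12}
L=\frac{\alpha+b}{m-1},\qquad\cC_1=\frac{1-1/m}{3n_0}\,(1-Ly),\qquad\cC_2=\frac{\Gamma''(\xi_*)}{2n_0}.
\end{equation}

\begin{lem}\label{L-coer}
Let $\eta\in\,]0,1]$. There is $C_\eta$ such that, for all $u$,
\begin{align*}
e_\xi(u)&\leq C_\eta Q_\xi(u)&&\text{if }|\xi-\xi_*|>\eta,\\
e_\xi(u-u(0)f)+|\xi-\xi_*|^2|u(0)|^2&\leq C_\eta Q_\xi(u)&&\text{if }|\xi-\xi_*|\leq\eta .
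\end{align*}
\end{lem}

\begin{proof}
We have $Q_\xi\geq(1-\alpha/\beta(\xi))e_\xi$, and $\beta$ stays away from $\alpha$ on $\{|\xi-\xi_*|>\eta\}$. This proves the first inequality. The second follows from \eqref{DtN}, since $\Gamma(\xi)\geq c|\xi-\xi_*|^2$ and $e_\xi(f_\xi-f)\leq C|\xi-\xi_*|^2$ for $|\xi-\xi_*|\leq1$.
\end{proof}

\subsection{The curvature coefficient}

\begin{lem}\label{L-mom}
With $x=t-\xi_*$, we have
\begin{align}
2\int_\R w\,t\,xf^2\,dt&=\alpha n_0,\label{vir}\\
\int_\R\Big\{w\big(-tf'^2+tx^2f^2-t^2xf^2\big)+\alpha\rho\,tf^2\Big\}dt&=-n_0\,\cC_1 .\label{mom}
\end{align}
\end{lem}

\begin{proof}
The pair $(\xi_*,f)$ minimizes $e_\xi(u)/n(u)$. Varying $\xi$ gives $\int wxf^2=0$. Comparing with the pair $(\xi_*/\sigma,f(\sigma\cdot))$ for $\sigma$ near $1$ gives $\int wf'^2=\int wx^2f^2$. These two integrals add up to $\alpha n_0$, which proves \eqref{vir}.

Testing the equation of $f$ against $tf$ gives $\alpha\int\rho tf^2=\int w(tf'^2+ff'+tx^2f^2)$. Since $2tx^2-t^2x=x^3-\xi_*^2x$, the left side of \eqref{mom} equals
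\begin{equation}\label{mom2}
\int w\,(ff'+x^3f^2)\,dt=-\frac12\Big(1-\frac1m\Big)+\int wx^3f^2dt .
\end{equation}
On each half-line, $f''=(x^2+c)f$, with $c=-\alpha$ on $\R_+$ and $c=b$ on $\R_-$. The function $Y=f'^2-(x^2+c)f^2$ satisfies $Y'=-2xf^2$, and
$$\big((x^2-2c)Y-2xff'+f^2\big)'=-6x^3f^2 .$$
By \eqref{Ric}, $Y(0_+)=p'$ and $Y(0_-)=y$. Using \eqref{crit}, we obtain
\begin{align*}
6\int wx^3f^2dt&=(\xi_*^2+2\alpha)p'+2\xi_*p+1-\frac1m\big((\xi_*^2-2b)y+2\xi_*q+1\big)\\
&=\Big(1-\frac1m\Big)(2Ly+1).
\end{align*}
Substitute this in \eqref{mom2}.
\end{proof}

Formula \eqref{mom2} identifies $\cC_1$ with the integral expression that defines it in \cite{K}. Our value of the third moment differs from the one stated in \cite[Proposition~3.6]{K}, which we do not use.

\begin{proof}[Proof of Theorem~\ref{T2}]
We have to compare the continuous function $T(m)=Ly$ with $1$. Eliminating $p$ from \eqref{Ric} and \eqref{crit} gives
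\begin{equation}\label{xi2}
\xi_*^2=\alpha+\frac{L-y}{m+1}.
\end{equation}
Note that $L=\alpha(1+ma)/(m-1)$ is strictly decreasing in $m$.

{\it Step 1. If $m\leq1+a/4$, then $T>1$.} Since $\alpha>\frac12$, we have $L>2m$. In particular $L>y$, so $\xi_*^2>\alpha$ by \eqref{xi2}. Hence
$$(L^2-1)\xi_*^2>\alpha(L^2-1)>mL-\alpha=b+L>b+1 .$$
By Lemma~\ref{L-y}, $T^2>L^2\xi_*^2/q^2>L^2\xi_*^2/(\xi_*^2+b+1)>1$.

{\it Step 2. $T\to0$ as $m\to+\infty$.} Indeed, $L$ and $\xi_*$ remain bounded and $b\to+\infty$. So $y\to0$ by Lemma~\ref{L-y}.

{\it Step 3. If $m_1<m_2$ and $T(m_2)\geq1$, then $T(m_1)>T(m_2)$.} Suppose not, and label each quantity by the index of its value of $m$. Since $L_1>L_2$, we get $y_1<y_2$. Also $L_2\geq1/y_2>y_2$, so
$$L_1-y_1>L_2-y_2>0 .$$
As $\alpha_1\geq\alpha_2$, \eqref{xi2} gives $\xi_{*,1}>\xi_{*,2}$. We also know that $b_1\leq b_2$. Lemma~\ref{L-y} now yields $y_1>y_2$, a contradiction.

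The three steps show that $T-1$ has exactly one zero $m_c$, that $m_c>1+a/4$, and that $T-1$ is positive before $m_c$ and negative after it.
\end{proof}

\section{Curvature effects}\label{S4}

Let $m>1$. Put $V=K_0-\cC_1\kr\geq0$ and $K_*=\sqrt{\cC_2K_2/2}$.

\begin{prop}\label{P-curv}
As $B\to+\infty$,
$$\lambda(B)=\alpha B-K_0B^{1/2}+K_*B^{1/4}+o(B^{1/4}).$$
If $V\equiv0$, the remainder is $\cO(1)$. Every ground state satisfies \eqref{Agmon} and $\int_{\{|t|<t_0\}}V(s)|u|^2dx=\cO(B^{-1/4})$.
\end{prop}

\subsection{Expansion of the quadratic form}

Let $\ve=B^{-1/2}$. We write a function supported in $\{|t|<t_0\}$ as
$$u=e^{iB\varphi}\ve^{-1/2}U(s,\tau),\qquad\tau=t/\ve,$$
and we introduce the operator $P=i\ve\partial_s+c_0/\ve$ on $L^2(\dO)$. Its eigenvalues form a progression of step $2\pi\ve/|\dO|$. By \eqref{gauge},
\begin{align*}
\ve^2E_B(u)&=\iint w\Big(J|\partial_\tau U|^2+J^{-1}\big|(\tau-P-\tfrac\ve2\kr\tau^2)U\big|^2\Big)ds\,d\tau,\\
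N(u)&=\iint\rho J|U|^2ds\,d\tau,\qquad J=1-\ve\kr\tau .
\end{align*}
Let $U_\xi(\tau)$, for $\xi\in{\rm Sp}\,P$, be the coefficients of $U$ in an orthonormal eigenbasis of $P$, and put
$$\mathfrak q_0(U)=\sum_\xi Q_\xi(U_\xi)\geq0 .$$
Let $\hat f=n_0^{-1/2}f$. Below, $X$ denotes any of the operators $1$, $\partial_\tau$, $\tau-P$, and $X_*$ denotes the same operator with $P$ replaced by $\xi_*$. Given $\delta\geq\ve$, we call $g\in L^2(\dO)$ a {\it $\delta$-profile} of $U$ if, for the three choices of $X$,
$$\|g\|+\|(1+\tau^2)XU\|\leq C,\qquad\|XU-g\,X_*\hat f\|\leq C\delta,$$
with $C$ independent of $\ve$. In that case, let $\gamma(s,\tau)$ be bounded, let $0\leq k\leq2$, and let $X,X'$ be two of the operators. Replacing one factor at a time, and putting the weight $\tau^k$ on the other factor, gives
\begin{equation}\label{repl}
\iint\gamma\,\tau^k\,XU\,\overline{X'U}=\iint\gamma\,\tau^k|g|^2\,X_*\hat f\;X'_*\hat f+\cO(\delta).
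\end{equation}

\begin{lem}\label{L-exp}
If $g$ is a $\delta$-profile of $U$, then $N(u)=\|g\|^2+\cO(\delta)$ and
\begin{equation}\label{exp}
\ve^2E_B(u)-(\alpha-\ve K_0)N(u)=\mathfrak q_0(U)+\ve\int_\dO V|g|^2ds+\cO(\ve\delta).
\end{equation}
\end{lem}

\begin{proof}
The formula for $N(u)$ follows from \eqref{repl} and $n(\hat f)=1$. Expanding $J^{-1}$ and the square, we get $\ve^2E_B(u)-\alpha N(u)=\mathfrak q_0(U)+\ve\mathfrak q_1(U)+\cO(\ve^2)$, where
$$\mathfrak q_1(U)=\iint\kr\Big\{w\Big(-\tau|\partial_\tau U|^2+\tau|(\tau-P)U|^2-\tau^2\Re\big(\overline U(\tau-P)U\big)\Big)+\alpha\rho\tau|U|^2\Big\}.$$
By \eqref{repl} and \eqref{mom}, $\mathfrak q_1(U)=-\cC_1\int\kr|g|^2+\cO(\delta)$. Adding $\ve K_0N(u)$ gives \eqref{exp}.
\end{proof}

\subsection{Proof of Proposition~\ref{P-curv}}

{\it Upper bound.} Choose the origin of $s$ so that $V(0)=0$ and $V''(0)=K_2$. Let $\vartheta\in C_0^\infty(\R)$ be normalized in $L^2$, and let $f_1=n_0^{-1/2}\partial_\xi f_\xi|_{\xi=\xi_*}$. We take
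$$g=e^{i(c_0/\ve-\xi_*)s/\ve}\,\ve^{-1/8}\vartheta(\ve^{-1/4}s),\qquad U=\chi_0(\ve\tau)\Big(g\hat f+\big((P-\xi_*)g\big)f_1\Big).$$
Then $\|(P-\xi_*)^kg\|=\ve^{3k/4}\|\vartheta^{(k)}\|$, so $g$ is an $\ve^{3/4}$-profile of $U$. The cut-off produces only exponentially small errors.

The function $z\mapsto Q_{\xi_*+z}(\hat f+zf_1)$ is a polynomial of degree at most $4$. By \eqref{DtN}, it equals $\Gamma(\xi_*+z)/n_0+\cO(z^4)$ near $0$. It is therefore $\cC_2z^2+\cO(|z|^3+z^4)$ on all of $\R$. Hence $\mathfrak q_0(U)=\cC_2\ve^{3/2}\|\vartheta'\|^2+\cO(\ve^{9/4})$, and Lemma~\ref{L-exp} gives
$$\ve^2\lambda(B)\leq\alpha-\ve K_0+\ve^{3/2}\int_\R\Big(\cC_2|\vartheta'(\sigma)|^2+\frac{K_2}2\sigma^2|\vartheta(\sigma)|^2\Big)d\sigma+\cO(\ve^{7/4}).$$
The infimum of the integral over $\vartheta$ is $K_*$, also when $K_2=0$. This is the required upper bound.

If $V\equiv0$, take instead for $g$ a normalized eigenfunction of $P$ whose eigenvalue is within $\cO(\ve)$ of $\xi_*$. Then $\delta=\ve$ and $\mathfrak q_0(U)=\cO(\ve^2)$, so $\ve^2\lambda(B)\leq\alpha-\ve K_0+\cO(\ve^2)$.

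\medskip
{\it Lower bound.} Let $u$ be a ground state. Since $\alpha<1$, the upper bound shows that \eqref{Agmon} holds. Put $u_0=\chi_0(t)u$. By \eqref{IMS}, the quantities $N(u_0)-1$ and $E_B(u_0)-\lambda(B)N(u_0)$ are exponentially small. The function $U$ associated with $u_0$ satisfies $\|(1+\tau^2)XU\|\leq C$.

Fix a small $\eta>0$ and define
$$g=n_0^{1/2}\,\mathbf 1_{[\xi_*-\eta,\,\xi_*+\eta]}(P)\,U(\cdot,0).$$
The trace theorem gives $\|g\|\leq C$. Summing the inequalities of Lemma~\ref{L-coer} over $\xi\in{\rm Sp}\,P$, we obtain
$$\|X(U-g\hat f)\|^2+\|(P-\xi_*)g\|^2\leq C_\eta\,\mathfrak q_0(U).$$
So $g$ is a $\delta$-profile of $U$ with $\delta=\ve+\sqrt{\mathfrak q_0(U)}$. By Lemma~\ref{L-exp},
\begin{equation}\label{low}
\ve^2\lambda(B)-\alpha+\ve K_0=\mathfrak q_0(U)+\ve\int V|g|^2+\cO\big(\ve\sqrt{\mathfrak q_0(U)}+\ve^2\big).
\end{equation}
The right side is at least $-C\ve^2$, which settles the case $V\equiv0$. In general, the left side is at most $C\ve^{3/2}$, and so
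\begin{equation}\label{apriori}
\mathfrak q_0(U)+\ve\int V|g|^2=\cO(\ve^{3/2}),\qquad\delta=\cO(\ve^{3/4}),\qquad\|g\|^2=1+\cO(\ve^{3/4}).
\end{equation}
Together with \eqref{repl}, this proves the concentration estimate. The error in \eqref{low} is now $\cO(\ve^{7/4})$, which finishes the proof if $K_2=0$.

Suppose that $K_2>0$. By \eqref{DtN} and the diamagnetic inequality,
$$\mathfrak q_0(U)\geq(\cC_2-C\eta)\|(P-\xi_*)g\|^2\geq(\cC_2-C\eta)\,\ve^2\big\|\partial_s|g|\big\|^2,$$
with $C$ independent of $\eta$. The zeros of $V$ are non-degenerate, and $K_2$ is the least value of $V''$ on them. By the harmonic approximation \cite{HSj}, the lowest eigenvalue of $-c\ve\,\partial_s^2+V$ on $\dO$ is $(cK_2\ve/2)^{1/2}(1+o(1))$ for each $c>0$. So the right side of \eqref{low} is at least
$$\ve^{3/2}\Big(\sqrt{(\cC_2-C\eta)K_2/2}+o(1)\Big).$$
We let $\ve\to0$ and then $\eta\to0$.\hfill$\Box$

\section{The case $m\leq1$}\label{S5}

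Put $\epsilon_B=B$ if $m<1$, and $\epsilon_B=1$ if $m=1$.

\begin{prop}\label{P-bulk}
If $m\leq1$, then $\lambda(B)-B\sim\epsilon_B\Lambda(B)$ as $B\to+\infty$. Moreover, $\Lambda$ has the properties stated in Theorem~\ref{T3}.
\end{prop}

\subsection{Preliminaries}

We change the gauge so that the potential is smooth on $\R^2$ and equals $(-\partial_2\phi,\partial_1\phi)$ in $\Omega$. We write $\nabla_B$ for the magnetic gradient in this gauge. With $\bar\partial=\frac12(\partial_1+i\partial_2)$, we have $D(e^{-B\phi}v)=2e^{-B\phi}\bar\partial v$ in $\Omega$. By \eqref{Landau},
\begin{equation}\label{calE}
\mathcal E(u):=E_B(u)-BN(u)=\|Du\|^2_{\R^2}+\Big(\frac1m-1\Big)\|\nabla_Bu\|^2_{\Omega^c}+(1+a)B\|u\|^2_{\Omega^c}.
\end{equation}
Thus $\lambda(B)-B$ is the minimum of $\mathcal E/N$ over $\{N>0\}$. It is positive, since $\mathcal E(u)=0$ forces $u=0$ in $\Omega^c$ and $Du=0$, hence $u=0$.

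Outside $\Omega$ we use the coordinates $s$ and $d=-t$. The normal and tangential components of $\nabla_B$ are
\begin{equation}\label{comp}
\Pi_\nu=\partial_d+\cO(Bd),\qquad i\Pi_T=iJ^{-1}\partial_s+B\omega(s)+\cO(Bd),
\end{equation}
where the remainders are multiplication operators. Also $|Du|=|(\Pi_\nu+i\Pi_T)u|$. For $g\in C^1(\dO)$, define $U_g=g(s)e^{-B\omega(s)d}\chi_0(-d)$ on $\Omega^c$. Then
\begin{equation}\label{Ug}
\begin{gathered}
\|U_g\|^2=\frac1{2B}\int_\dO\frac{|g|^2}\omega+\cO(B^{-2}),\qquad\|DU_g\|^2=\cO(B^{-1}),\\
\|\nabla_BU_g\|^2=B\int_\dO\omega|g|^2+\cO(1).
\end{gathered}
\end{equation}
For $G\in C^1(\overline\Omega)$, Laplace's method gives
\begin{equation}\label{Lap}
\int_\Omega e^{2B\phi}|G|^2=\frac1{2B}\int_\dO\frac{|G|^2}\omega+\cO(B^{-2}).
\end{equation}
These remainders are uniform on bounded subsets of $C^1$.

We recall two facts about the Hardy space of a smooth Jordan domain \cite[Chapter~10]{Du}. Polynomials are dense in it. A function $h\in L^2(\dO)$ with $\oint hz^k\,dz=0$ for all $k\geq0$ is the boundary value of an element of the Hardy space, which is given by the Cauchy integral of $h$.

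Put $Z(B)=\int_\Omega e^{-2B\phi}$, and let $\mu_B$ be the probability measure on $\Omega$ with density $e^{-2B\phi}/Z(B)$. We have
\begin{equation}\label{Z}
cB^{-1}e^{-2B\min\phi}\leq Z(B)\leq Ce^{-2B\min\phi}.
\end{equation}
So the density of $\mu_B$ is $\cO(B)$ everywhere, and it is $\cO(e^{-cB})$ outside the compact set $K=\{\phi\leq\frac12\min\phi\}$. For a probability measure $\mu$, define
$$S(\mu)=\sup\Big\{\int|h|^2d\mu;\ h\text{ in the Hardy space},\ \int_\dO W|h|^2\leq1\Big\}.$$
Then $Z(B)\Lambda(B)=1/S(\mu_B)$. The functions $h$ allowed here form a bounded subset of $L^2(\Omega)$ and a relatively compact subset of $C(K)$.

Every sequence $B\to+\infty$ has a subsequence along which $\mu_B$ converges weakly to a probability measure $\mu$ carried by $\{\phi=\min\phi\}$. Along it, $S(\mu_B)\to S(\mu)\in\,]0,+\infty[$. It is therefore enough to prove that, along such a subsequence,
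\begin{equation}\label{goal}
(\lambda(B)-B)\,Z(B)/\epsilon_B\longrightarrow1/S(\mu).
\end{equation}

\subsection{Proof of Proposition~\ref{P-bulk}}

{\it Step 1. Upper bound.} Let $h$ be a polynomial and $\theta=2m/(1+m)$. We take
$$u=h\big(e^{-B\phi}-(1-\theta)e^{B\phi}\big)\ \text{ in }\Omega,\qquad u=\theta U_h\ \text{ in }\Omega^c .$$
The two traces on $\dO$ agree. In $\Omega$ we have $|Du|=2(1-\theta)B|\nabla\phi|\,|h|e^{B\phi}$. If $m<1$, then \eqref{Ug} and \eqref{Lap} give
$$\mathcal E(u)=B\Big(2(1-\theta)^2+\big(\tfrac1m-1\big)\theta^2\Big)\int_\dO\omega|h|^2+\cO(1)=B\int_\dO W|h|^2+\cO(1).$$
If $m=1$, then $\theta=1$ and $\mathcal E(u)=\int_\dO W|h|^2+\cO(B^{-1})$. In both cases $N(u)=Z(B)\int|h|^2d\mu_B+\cO(1)$. By the density of polynomials, the upper limit in \eqref{goal} is at most $1/S(\mu)$.

\medskip
{\it Step 2. A dual estimate.} Let $u$ be a multiple of a ground state with $\mathcal E(u)=\epsilon_B$, and put $v=e^{B\phi}u$ in $\Omega$. Then
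\begin{equation}\label{lowb}
(\lambda(B)-B)\,Z(B)/\epsilon_B=Z(B)/N(u)\geq\Big(\int|v|^2d\mu_B\Big)^{-1}.
\end{equation}
For $G\in C^1(\overline\Omega)$, define $\ell_B(G)=2\int_\Omega v\,\bar\partial G\,dx$. We claim that
\begin{equation}\label{dual}
|\ell_B(G)|\leq\|W^{-1/2}G\|_\dO+CB^{-1/2}\|G\|_{C^1}.
\end{equation}
We may assume that $\|G\|_{C^1}=1$. Regard the outward normal $\nu$ as a complex number, and put $g=G\nu$ on $\dO$. Green's formula gives
$$\ell_B(G)=\int_\dO ug\,ds-\int_\Omega e^{B\phi}G\,Du\,dx .$$
We use \eqref{comp} and integrate by parts, in $d$ for the first identity below and in $s$ for the second. The double integrals are taken with respect to $ds\,dd$:
\begin{align*}
\int_\dO ug\,ds&=\iint U_g\,(B\omega u-\Pi_\nu u)+\cO\big(B^{-1/2}\|u\|_{\Omega^c}\big),\\
0&=\iint U_g\,(i\Pi_Tu-B\omega u)+\cO\big(B^{-1/2}\|u\|_{\Omega^c}\big).
\end{align*}
Indeed, each error is the integral of $u$ against a function that is $\cO((1+Bd)e^{-B\omega d})$. By \eqref{calE}, $\|u\|_{\Omega^c}\leq1$.

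If $m<1$, we add the two identities and use $|i\Pi_Tu-\Pi_\nu u|\leq\sqrt2\,|\nabla_Bu|$. With \eqref{Ug} and \eqref{Lap}, we get
$$|\ell_B(G)|\leq\Big(\frac{\|\omega^{-1/2}G\|_\dO}{\sqrt{2B}}+\frac CB\Big)\Big(\sqrt2\,\|\nabla_Bu\|_{\Omega^c}+\|Du\|_\Omega\Big)+CB^{-1/2}.$$
By \eqref{calE} and the Cauchy-Schwarz inequality, the second factor is at most $\big(\frac{1+m}{1-m}B\big)^{1/2}$. This gives \eqref{dual}.

If $m=1$, we subtract the two identities. Since $\|Du\|\leq1$, all the terms containing $Du$ are $\cO(B^{-1/2})$. Hence
$$|\ell_B(G)|\leq\Big(\sqrt{2B}\,\|\omega^{1/2}G\|_\dO+C\Big)\|u\|_{\Omega^c}+CB^{-1/2}.$$
As $\|u\|^2_{\Omega^c}\leq((1+a)B)^{-1}$, we obtain \eqref{dual} again.

\medskip
{\it Step 3. Passage to the limit.} By \eqref{dual}, a further subsequence of $\ell_B$ converges, uniformly on compact subsets of $C^1(\overline\Omega)$, to a functional $\ell$ with $|\ell(G)|\leq\|W^{-1/2}G\|_\dO$. Thus
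$$\ell(G)=\int_\dO hG\nu\,ds\qquad\text{for some $h$ with }\int_\dO W|h|^2\leq1 .$$
Since $\ell$ vanishes on holomorphic polynomials and $dz=i\nu\,ds$, the function $h$ belongs to the Hardy space.

Let $\chi\in C_0^\infty(\Omega)$ equal $1$ near $K$. For $\zeta\in K$, put $G_\zeta(z)=(1-\chi(z))/(z-\zeta)$. The Cauchy-Pompeiu formula for $\chi v$ gives, almost everywhere on $K$,
$$v(\zeta)=\frac1{2\pi}\ell_B(G_\zeta)+\frac1\pi\int_\Omega\frac{\chi\,\bar\partial v}{\zeta-z}\,dx .$$
The first term converges to $h(\zeta)$ uniformly on $K$. The second is $\cO(e^{-cB})$ in $L^2(K)$, because $2\bar\partial v=e^{B\phi}Du$ and $\phi\leq-c$ on the support of $\chi$. Hence $\int_K|v|^2d\mu_B\to\int|h|^2d\mu\leq S(\mu)$.

Finally, extend $v$ to $\Omega^c$ by $\chi_0(t)u$. The extension belongs to $H^1(\R^2)$ and has fixed compact support. By the Poincar\'e inequality and \eqref{calE},
$$\|v\|\leq C\|\nabla v\|=2C\|\bar\partial v\|\leq C'\big(\|Du\|+B\|u\|_{\Omega^c}\big)\leq C''B .$$
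Therefore $\int_{\Omega\setminus K}|v|^2d\mu_B\to0$. With \eqref{lowb} and Step 1, this proves \eqref{goal}.

\medskip
{\it Step 4. The size of $\Lambda$.} Since $S(\mu_B)$ stays between two positive constants, \eqref{Z} gives $B^{-1}\log\Lambda(B)\to2\min\phi$. If the minimum is attained only at $x_0$ and is non-degenerate, then $\mu=\delta_{x_0}$ and
$$Z(B)\sim\pi B^{-1}\big(\det{\rm Hess}\,\phi(x_0)\big)^{-1/2}e^{-2B\phi(x_0)}.$$
We conclude with Szeg\H o's classical argument. By Jensen's inequality and the subharmonicity of $\log|h|$,
$$\int_\dO W|h|^2\geq\exp\Big(\int_\dO\mathsf P\log\frac{W|h|^2}{\mathsf P}\Big)\geq|h(x_0)|^2\exp\Big(\int_\dO\mathsf P\log\frac W{\mathsf P}\Big).$$
Equality holds for the zero-free function $h$ with $|h|^2=\mathsf P/W$ on $\dO$. This computes $S(\delta_{x_0})$ and proves \eqref{Szego}.\hfill$\Box$

\section{Monotonicity and proof of Theorems~\ref{T1} and~\ref{T3}}\label{S6}

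\begin{prop}\label{P-mono}
Given $a,m>0$, there is $B_0$ such that $\lambda$ is strictly increasing on $[B_0,+\infty[$.
\end{prop}

\begin{proof}
Let $u$ be a ground state, and put $\jj=w\,\Im(\bar u\nabla_{B\F}u)$ and $\dot E=-2\int\F\cdot\jj$. By Lemma~\ref{L-gs}, for $\sigma\in\R$,
\begin{equation}\label{semi}
\lambda(B+\sigma)\leq E_{B+\sigma}(u)\leq\lambda(B)+\sigma\dot E+C\sigma^2 .
\end{equation}
It suffices to prove that $\dot E>0$ for all large $B$. Indeed, we then have $\lambda(B+\sigma)<\lambda(B)$ for small $\sigma<0$. So the continuous function $\lambda$ can attain its minimum on an interval $[B_1,B_2]\subset[B_0,+\infty[$ only at $B_1$.

If $m\leq1$, then $\lambda(B)-B\to0$ by Proposition~\ref{P-bulk}. For fixed $\sigma>0$, \eqref{semi} gives $\dot E\geq1-C\sigma-o(1)$, which is positive if $\sigma$ is small.

Let $m>1$, and keep the notation of the lower bound in Section~\ref{S4}. The function $\sigma\mapsto E_B(e^{i\sigma\varphi}u)$ is minimal at $0$, so $\int\nabla\varphi\cdot\jj=0$. By \eqref{gauge} and \eqref{Agmon},
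$$\dot E=-2c_0I+2\int\chi_0^2\big(t-\tfrac12\kr t^2\big)\nabla s\cdot\jj\,dx+o(1),\qquad I=\int\chi_0^2\,\nabla s\cdot\jj\,dx .$$
The middle term equals $2\iint w\tau\,\Re(\overline U(\tau-P)U)+\cO(\ve)$. By \eqref{repl}, \eqref{apriori} and \eqref{vir}, it tends to $\alpha$.

To estimate $I$, put $k=2\pi/|\dO|$. The functions $e^{\pm iks}u_0$ are single-valued, so
$$0\leq(E_B-\lambda(B)N)(e^{\pm iks}u_0)=\pm2kI+k^2\int w|\nabla s|^2|u_0|^2+o(1).$$
The last integral tends to $\int w\hat f^2$. Applying \eqref{dG} on both half-lines gives $\Theta_0\int w\hat f^2\leq e_{\xi_*}(\hat f)=\alpha$. Therefore
$$2c_0|I|\leq\frac{2\pi|\Omega|}{|\dO|^2}\,\frac\alpha{\Theta_0}+o(1)\leq\frac\alpha{2\Theta_0}+o(1),$$
by the isoperimetric inequality. Since $\Theta_0>\frac12$, we get $\liminf\dot E\geq\alpha\big(1-\frac1{2\Theta_0}\big)>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T3}]
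The function $\lambda$ is bounded on $[0,B_0]$. On $[B_0,+\infty[$ it is continuous, strictly increasing and unbounded. For large $\kappa$, the equation $\lambda(B)=\kappa^2$ thus has a unique solution $B(\kappa)$, and $\lambda(B)<\kappa^2$ if and only if $B<B(\kappa)$. By \eqref{equiv},
\begin{equation}\label{HC3}
H_{C_3}=B(\kappa)/\kappa,\qquad\mu^{(1)}(\kappa,H)<0\iff H<H_{C_3}.
\end{equation}
If $m>1$, inverting the expansion of Proposition~\ref{P-curv} gives
$$B(\kappa)=\alpha^{-1}\kappa^2+\alpha^{-3/2}K_0\,\kappa-\alpha^{-5/4}K_*\,\kappa^{1/2}+o(\kappa^{1/2}),$$
with remainder $\cO(1)$ if $V\equiv0$. This is Theorem~\ref{T1}.

If $m\leq1$, Proposition~\ref{P-bulk} gives $\kappa^2-B(\kappa)\sim\epsilon_{B(\kappa)}\Lambda(B(\kappa))\to0$. The definition of $\Lambda$ shows that $|\log\Lambda(B)-\log\Lambda(B')|\leq C|B-B'|$. We may therefore replace $B(\kappa)$ by $\kappa^2$ on the right side, and Theorem~\ref{T3} follows.
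\end{proof}

\section{The non-linear problem and proof of Theorem~\ref{T4}}\label{S7}

Statements 1 and 2 are equivalent by \eqref{HC3}. Minimizers of $\mathcal G$ exist (see \cite{Gi}; in the gauge fixed below, this is the direct method). If $\mu^{(1)}<0$, then $\inf\mathcal G<0$, so 2 implies 3. Clearly 3 implies 4. The next proposition completes the proof.

\begin{prop}\label{P-nl}
Given $a,m>0$, there is $\kappa_0$ with the following property. If $\kappa\geq\kappa_0$, $H>0$ and $\mu^{(1)}(\kappa,H)\geq0$, then every critical point of $\mathcal G$ has $\psi\equiv0$.
\end{prop}

\begin{proof}
Let $B=\kappa H$, and let $(\psi,A)$ be a critical point with $\psi\not\equiv0$. All constants below are independent of $\kappa$ and $H$. We choose the gauge so that $\bb=B(A-\F)$ satisfies
$$\operatorname{div}\bb=0,\qquad\int_\Omega\bb=0,\qquad\|\nabla\bb\|=\|\curl\bb\|=:\sigma .$$
For a vector field $\mathbf c$, let $\mathcal Q_{\mathbf c}(u)=\int(w|\nabla_{\mathbf c}u|^2-\kappa^2\rho|u|^2)$. We put
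$$M=\|\psi\|^2_{L^4(\Omega)},\qquad\jj=w\,\Im(\bar\psi\nabla_{BA}\psi),\qquad d=\dist(\cdot,\Omega).$$

{\it Step 1. A priori estimates.} As $C_0^\infty$ is dense in $\mathcal H^1_{BA}$, the equation for $\psi$ can be tested against any element of that space. Testing against $\psi$ gives
\begin{equation}\label{en}
\mathcal Q_{BA}(\psi)=-\kappa^2M^2 .
\end{equation}
Since $\|\psi\|^2_\Omega\leq|\Omega|^{1/2}M$, it follows that
\begin{equation}\label{ap1}
0<M\leq|\Omega|^{1/2},\qquad\|\psi\|^2\leq CM,\qquad\|\nabla_{BA}\psi\|^2\leq C\kappa^2M .
\end{equation}

Next we prove a weighted form of the $L^4$ estimate of \cite[Theorem~2.4]{FK}. We test against $\Xi\psi$, where $\Xi=e^{\min(d,k)}\min(|\psi|^2,k)$. By the diamagnetic inequality,
$$\Re\big(\nabla_{BA}\psi\cdot\overline{\nabla_{BA}(\Xi\psi)}\big)\geq\Xi\Big(\big|\nabla|\psi|\big|^2-|\nabla d|\,|\psi|\,\big|\nabla|\psi|\big|\Big)\geq-\tfrac14\mathbf 1_{\Omega^c}\,\Xi|\psi|^2 .$$
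Hence $\big(a\kappa^2-\frac1{4m}\big)\int_{\Omega^c}\Xi|\psi|^2\leq\kappa^2M^2$. Letting $k\to\infty$, we get $\int e^d|\psi|^4\leq CM^2$ for large $\kappa$.

The Poincar\'e-Sobolev inequality gives $\|\bb\|_{L^4(|x|<R)}\leq CR\sigma$ for large $R$. So $\|e^{-d/4}\bb\|_{L^4}\leq C\sigma$, and H\"older's inequality yields
\begin{equation}\label{ap2}
\|\bb\psi\|^2\leq C\sigma^2M .
\end{equation}
In particular, $\psi\in\mathcal H^1_{B\F}$ and $\bb\cdot\jj\in L^1$.

The equation for $A$ reads $\int\curl\bb\,\curl\mathbf c=\int\mathbf c\cdot\jj$. It holds for all bounded $\mathbf c\in H^1$ with compact support. Take $\mathbf c=\eta_k\bb\min(1,k/|\bb|)$, where the $\eta_k$ are logarithmic cut-offs with $0\leq\eta_k\leq1$, $\eta_k\to1$ and $k\|\nabla\eta_k\|\to0$. In the limit we obtain
\begin{equation}\label{Amp}
\int\bb\cdot\jj=\sigma^2 .
\end{equation}
By \eqref{en} and \eqref{Amp}, the hypothesis $\mu^{(1)}\geq0$ gives
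$$0\leq\mathcal Q_{B\F}(\psi)=-\kappa^2M^2+2\sigma^2+\int w|\bb\psi|^2 .$$
With \eqref{ap1} and \eqref{ap2}, this yields
\begin{equation}\label{one}
\kappa M\leq C\sigma .
\end{equation}

{\it Step 2. Local changes of gauge.} Let $r\in\,]0,1]$. Take a partition of unity with $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\leq Cr^{-2}$, subordinate to squares $S_k$ of side $r$ with bounded overlap. Let $\bb_k$ be the mean of $\bb$ on $S_k$. Since $\|\bb-\bb_k\|_{L^4(S_k)}\leq Cr^{1/2}\|\nabla\bb\|_{S_k}$ and $\|\psi\|^2_{L^4(\R^2)}\leq CM$,
\begin{equation}\label{loc}
\sum_k\|(\bb_k-\bb)\chi_k\psi\|^2\leq Cr\sigma^2M .
\end{equation}
Let $\theta>0$ and $\mathbf c_k=\theta\bb+(1+\theta)(\bb_k-\bb)$. The potential $BA+\mathbf c_k=B\F+(1+\theta)\bb_k$ differs from $B\F$ by a constant vector, so it is gauge equivalent to $B\F$. Hence
$$0\leq\mathcal Q_{BA+\mathbf c_k}(\chi_k\psi)=\mathcal Q_{BA}(\chi_k\psi)-2\int\chi_k^2\,\mathbf c_k\cdot\jj+\int w|\mathbf c_k\chi_k\psi|^2 .$$
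We sum over $k$. The IMS formula, \eqref{en} and \eqref{ap1} give $\sum\mathcal Q_{BA}(\chi_k\psi)\leq Cr^{-2}M$. Using \eqref{ap1}--\eqref{Amp} and \eqref{loc} for the other terms, we find
$$2\theta\sigma^2\leq C_0M\Big(r^{-2}+(1+\theta)r^{1/2}\kappa\sigma+\theta^2\sigma^2+(1+\theta)^2r\sigma^2\Big).$$
Choose $\theta=1/(2C_0M)$. Since $M$ is bounded, $1+\theta\leq C\theta$. For small $r$, the last two terms are absorbed by the left side. Dividing by $\theta$, we obtain
$$\sigma^2\leq C\big(r^{-2}M^2+r^{1/2}\kappa\sigma M\big).$$
The choice $r=\kappa^{-2/3}$ gives $\sigma\leq C\kappa^{2/3}M$. As $M>0$, this contradicts \eqref{one} when $\kappa$ is large.
\end{proof}

\begin{rem}\label{R-bdd}\rm
In \cite{FK}, the plane is replaced by a smooth, bounded, simply connected domain $\widetilde\Omega\supset\overline\Omega$. Let $\widetilde\lambda$ be the corresponding weighted eigenvalue. The theorems hold in that setting too, with three changes in the proofs.
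\begin{enumerate}
\item In Section~\ref{S2}, the inequality $B\|u\|^2\leq CE_B(u)$ comes, for large $B$, from the linear lower bound for the Neumann magnetic Laplacian in $\widetilde\Omega$ \cite{HM}.
\item In Section~\ref{S5}, the upper bound is unchanged. For the lower bound, take cut-offs $\chi_1,\chi_2\in C_0^\infty(\widetilde\Omega)$ with $\chi_1=1$ near $\overline\Omega$ and $\chi_2=1$ on the support of $\chi_1$. For a ground state $u$, \eqref{IMS} with $\chi=1-\chi_1$ gives
$$\|(1-\chi_1)u\|^2\leq CB^{-1}\|\chi_2u\|^2_{\Omega^c}\leq CB^{-2}\mathcal E(\chi_2u).$$
Then \eqref{IMS} with $\chi=\chi_2$ gives $\widetilde\lambda(B)-B\geq(1-CB^{-2})(\lambda(B)-B)$.
\item In Proposition~\ref{P-nl}, one uses the gauge of \cite{FK}, in which $\|\bb\|_{H^1(\widetilde\Omega)}\leq C\sigma$, and extends $\bb$ to an element of $H^1(\R^2)$ before defining the means $\bb_k$.
\end{enumerate}
\end{rem}

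\end{document}
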